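\documentclass[10pt]{article}

\usepackage[totalwidth=450pt,totalheight=640pt]{geometry}
\usepackage{times}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On Finding Optimal $k$-Branchings without Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Learning a highest-scoring polytree from data is NP-hard, whereas a
highest-scoring branching can be found in polynomial time. Between the two
classes lie the $k$-branchings, the polytrees that are at most $k$ arc deletions
away from a branching. Gaspers, Koivisto, Liedloff, Ordyniak, and Szeider showed
that an optimal $k$-branching on $n$ nodes can be found in $O(n^{3k+4})$ time,
by a reduction to weighted matroid intersection. We give a short, self-contained
proof of their theorem. Its main tool is the fact that a lightest edge of a
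cycle is not needed for a maximum spanning tree. The proof also yields the
better bound $O(n^{2k+4})$.
\end{abstract}

\section{Introduction}

The cost of fitting a probabilistic network to data depends heavily on which
graphs are admitted. For \emph{branchings}, the directed forests in which no node
has two parents, a highest-scoring graph can be computed efficiently
\citep{ChuLiu,Edmonds}. For \emph{polytrees}, that is, arbitrary orientations of
forests, \citet{Dasgupta} proved the task NP-hard, and the known exact algorithms
take exponential time \citep{GKM,HSS}.

\citet{GKLOS} introduced an intermediate class, the \emph{$k$-branchings}, which
are the polytrees that become branchings once at most $k$ arcs are removed. Their
main result (Theorem~5 of the arXiv version) is that an optimal $k$-branching on
$n$ nodes can be found in $O(n^{3k+4})$ time. They guess the removed arcs together
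with all other arcs into the same nodes, construct two matroids from the guess,
and apply the weighted matroid intersection algorithm of \citet{BCG86}. An
algorithm that is polynomial for fixed $k$ was also given by \citet{SMS}; we know
that work only through the account of \citet{GKM}.

The difficulty of the proof of \citeauthor{GKLOS} lies in the algorithm it cites.
The classical treatment of weighted matroid intersection builds an exchange
graph, finds a shortest path in it, and proves that all exchanges along the path
can be made simultaneously without losing independence or optimality
\citep[Chapter~41]{Schrijver}. Is this machinery needed for $k$-branchings?

\paragraph{An elementary proof}
We prove the theorem from scratch in two short lemmas. The first says that it
suffices to guess the removed arcs. Each node then chooses at most one further
parent, and its score depends on that choice alone. This lowers the number of
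guesses from $n^{3k}$ to $n^{2k}$ and leaves a maximum spanning tree problem in
which one edge of each color must be used. The second lemma solves that problem
by bringing in the colors one at a time. Here we store a whole spanning tree for
each color that the search reaches, and obtain each new tree from a stored one by
exchanging a single edge. There is thus no exchange graph and no simultaneous
exchange to justify. The running time is $O(n^{2k+4})$ for arbitrary real scores.

\paragraph{Related techniques}
The idea of guessing the removed arcs and treating them as contracted comes from
\citet{GKLOS}. Raising the weights of all reached colors until a tie appears is
the dual step of the Hungarian method \citep{Kuhn}, which \citet{Lawler} and
\citet{Frank} carried over to matroids; our procedure belongs to this family.
Spanning trees with color constraints were studied as special matroid
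intersection problems by \citet{GabowTarjan}, \citet{BCG88}, and \citet{FS}, and
artificial starting elements appear in \citet{BCG86}. Single exchanges replace
augmenting paths also in push-relabel algorithms \citep{FrankMiklos} and in
auction algorithms \citep{ShigenoIwata,HuangKobayashi,Terao}. The latter are
either approximate or have time bounds that depend on the size of the weights.
The part we have not seen elsewhere is the use of one stored tree per color,
together with the deletion argument that proves these trees optimal.

\section{The $k$-branching problem}

Let $N=\{1,\dots,n\}$ be the set of nodes. For an arc set $A\subseteq N\times N$,
let $A_v=\{u : (u,v)\in A\}$ be the set of \emph{parents} of $v$. We call $A$ a
\emph{polytree} if it has no cycle when directions are ignored; a loop or a pair
of opposite arcs counts as a cycle. A polytree $A$ is a \emph{completion} of a
set $D\subseteq A$ if no two arcs of $A\setminus D$ enter the same node. A
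\emph{$k$-branching} is a completion of some set of at most $k$ arcs. Given real
\emph{local scores} $f_v(P)$, the \emph{$k$-branching problem} asks for a
$k$-branching $A$ with the largest score
\[
  f(A)=\sum_{v\in N} f_v(A_v)\,.
\]

Only the $O(n^{k+2})$ local scores with $|P|\le k+1$ matter. As usual, looking up,
adding, subtracting, or comparing scores counts as one step. We may assume that
every parent set has a score. Indeed, suppose that only some listed parent sets
are permitted, with scores in $[-\mu,\mu]$, and give all others the score
$-2n\mu-1$. Then a graph scores at least $-n\mu$ if and only if it uses listed
sets only.

\section{An elementary algorithm for the $k$-branching problem}

The algorithm tries every polytree $D$ with at most $k$ arcs and computes a best
completion of it. We fix $D$, translate its completions into spanning trees of an
edge-colored multigraph, and then show how to find the best of these trees.

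Consider a connected multigraph with edge weights $w$. A spanning tree is
\emph{maximum} if no spanning tree has larger total weight. For a spanning tree
$T$ and an edge $e\notin T$, let $C(T,e)$ be the unique cycle in $T+e$. We use two
familiar facts, the second of which is the ``red rule'' of \citet{Tarjan}.
\begin{quote}
(T1) If $T$ is maximum and $e\notin T$, then $e$ is a lightest edge of $C(T,e)$.

(T2) Deleting a lightest edge of a cycle does not change the weight of a maximum
spanning tree.
\end{quote}
For (T1), exchanging a lighter edge of the cycle for $e$ would improve $T$. For
(T2), if the deleted edge lies in a spanning tree, then another edge of the cycle
reconnects the two remaining parts at no loss.

Write $[v]$ for the component of the forest $(N,D)$ that contains $v$. The
vertices of our multigraph $G$ are these components and one new vertex $v^*$ for
each $v\in N$. Its edges are the following.
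\begin{description}
\item[Edges of color $v$, for $v\in N$:]
For each node $u$ with $[u]\ne[v]$, an edge between $[u]$ and $[v]$ of weight
$f_v(D_v\cup\{u\})$ represents the arc $(u,v)$. One more edge, between $v^*$ and
$[v]$, has weight $f_v(D_v)$ and represents no arc.
\item[Edges of color $0$:]
These are additional edges that form an arbitrary spanning tree. They all have
the same weight, namely the largest weight of an edge defined above.
\end{description}
For $X\subseteq N$, an \emph{$X$-tree} is a spanning tree of $G$ that has exactly
one edge of each color in $X$ and whose other edges have color $0$. For an edge
set $F$, let $A(F)$ consist of $D$ and the arcs represented in $F$.

\begin{lemma}\label{lem:trees}
The completions of $D$ are exactly the sets $A(T)$ where $T$ is an $N$-tree.
Moreover, $w(T)-f(A(T))$ is the same for all $N$-trees $T$.
\end{lemma}
\begin{proof}
Let $F$ consist of one edge of each color in $N$; then $w(F)=f(A(F))$. Every
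completion has the form $A(F)$, since it cannot add an arc within a component of
$D$. Apart from pendant edges at the vertices $v^*$, the set $F$ is what remains
of $A(F)$ when the forest $D$ is contracted. So $A(F)$ is a completion if and only
if $F$ is acyclic, that is, if and only if edges of color $0$ extend $F$ to a
spanning tree. Finally, all $N$-trees have equally many edges of color $0$.
\end{proof}

To \emph{raise} a color in $N$ by $\delta$ is to add $\delta$ to the weight of each
of its edges. This adds $\delta$ to the weight of every $N$-tree, so it does not
affect which $N$-trees are best. It therefore suffices to raise colors until some
$N$-tree is maximum among \emph{all} spanning trees. From now on $w$ denotes the
current weights, and a \emph{maximum $X$-tree} is an $X$-tree that is a maximum
spanning tree of $G$.

At the start, the edges of color $0$ form a maximum $\emptyset$-tree. Given a
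maximum $X$-tree $T$, the following procedure \emph{inserts} a color
$v\in N\setminus X$. Put $R=\{v\}$ and $T_v=T$, and repeat these three steps.
\begin{enumerate}
\item A \emph{swap} is a pair $(e,e')$ such that $e$ has a color $y\in R$, and $e'$
lies on $C(T_y,e)$ and has a color $z\notin R$. Choose a swap of least \emph{cost}
$\delta=w(e')-w(e)$.
\item Raise every color in $R$ by $\delta$.
\item Put $T_z=T_y+e-e'$. If $z=0$, return $T_0$; otherwise add $z$ to $R$.
\end{enumerate}

\begin{lemma}\label{lem:insert}
Let $Z=X\cup\{v\}$. The procedure returns a maximum $Z$-tree after at most $n$
rounds.
\end{lemma}
\begin{proof}
We show that at the start of each round, $R\subseteq Z$ and $T_x$ is a maximum
$(Z\setminus\{x\})$-tree for every $x\in R$. This is true of the first round.
Consider a round of which it is true. A swap exists, because the edge of color $v$
at $v^*$ closes a cycle with $T_v$ whose other edge at $v^*$ has color $0$. By (T1)
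we have $\delta\ge0$. After Step~2,
\begin{quote}
(a) every edge $g$ with a color $x\in R$ is a lightest edge of $C(T_x,g)$; and

(b) every edge $g\notin T$ with a color outside $R$ is a lightest edge of $C(T,g)$.
\end{quote}
Indeed, both statements held before Step~2, by (T1). In (a), each other edge of
the cycle either was raised along with $g$, or formed a swap with $g$ and so was
heavier by at least $\delta$. In (b), the weight of $g$ is unchanged and no weight
has decreased.

We claim that $T$ is still maximum. Imagine deleting the edges outside $T$ one by
one: first those with colors in $R$, taking the colors in the reverse of the order
in which they joined $R$, and then the rest. By Step~3, every edge of
$T_x\setminus T$ has a color that joined $R$ before $x$. Hence, when an edge $g$ is
about to be deleted, its cycle from (a) or (b) is intact. By (T2) no deletion
changes the weight of a maximum spanning tree. Only $T$ is left in the end, which
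proves the claim.

Each tree $T_x$ with $x\in R$, including $T_v=T$, contains exactly $|R|-1$ raised
edges. So these trees still have equal weights, and all are maximum. The new tree
$T_z$ is maximum too, since now $w(e)=w(e')$. It arises from $T_y$ by gaining an
edge of color $y$ and losing one of color $z$. Thus it is a $Z$-tree if $z=0$, and
otherwise $z\in Z$ and it is a $(Z\setminus\{z\})$-tree. This completes the
induction. As $R\subseteq Z$ grows in every round but the last, there are at most
$n$ rounds.
\end{proof}

The whole algorithm is now as follows. For each polytree $D$ with at most $k$
arcs, build $G$, start from the tree of color $0$, and insert the colors
$1,\dots,n$ in turn. By Lemma~\ref{lem:insert} the result is a maximum $N$-tree
$T$. It is a best $N$-tree for the original weights as well, so $A(T)$ is a best
completion of $D$ by Lemma~\ref{lem:trees}. Output the highest-scoring of these
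completions.

For the running time, note that $G$ has at most $2n$ vertices and $O(n)$ edges of
each color. All edges of a color $y\in R$ have the endpoint $[y]$. One traversal
of $T_y$ from $[y]$ finds, for every vertex, a lightest edge with a color outside
$R$ on the path to that vertex, if there is one. This gives the cheapest swap for
the color $y$ in $O(n)$ time, so a round takes $O(n^2)$ time. Each $D$ requires $n$
insertions of at most $n$ rounds, and there are at most
$(n(n-1)+1)^k\le n^{2k}$ sets $D$. This proves the theorem of \citet{GKLOS}, with
$2k$ in place of $3k$.

\begin{theorem}\label{thm:main}
For every $k\ge0$, an optimal $k$-branching can be found in $O(n^{2k+4})$ time, and
in particular in $O(n^{3k+4})$ time.
\end{theorem}

\section{Concluding remarks}

\citet{GKLOS} asked whether their roughly $n^{3k}$ guesses could be reduced, and
whether the problem left by one guess could be solved in less than their $O(n^4)$
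time. Lemma~\ref{lem:trees} addresses the first question. For the second, a little
bookkeeping brings a round of our procedure down to $O(n)$ time. Store the total
raise of each color instead of updating its edges, and keep for each $z\notin R$ a
cheapest swap that removes an edge of color $z$. Step~2 lowers the costs of all
swaps equally, so these records need updating only when a color $y$ joins $R$. At
that moment, root $T_y$ at $[y]$. One bottom-up pass finds, for each edge $e'$ of
$T_y$, a heaviest edge of color $y$ that ends below $e'$, and these are the only new
candidates. The total time becomes $O(n^{2k+3})$.

The resemblance to the Hungarian method is no accident, since completing a given
$D$ contains the $k\times k$ assignment problem. Let $D$ consist of the arcs from
$a_1,\dots,a_k$ to a node $c$, require each $a_i$ to take exactly one parent among
$b_1,\dots,b_k$, and permit no other arcs. The result is a polytree precisely when
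the chosen parents are distinct.

The enumeration of $D$ is the only part of the algorithm whose cost is exponential
in $k$. Our argument does not decide whether it can be avoided, that is, whether
the $k$-branching problem is fixed-parameter tractable in $k$.

\end{document}
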